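# Efficiency of Revenue-Optimal Auctions: The Exact Number of Extra Bidders

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many extra bidders the revenue maximizing auction needs in order to match the expected efficiency of the efficiency maximizing auction, with $k$ bidders, $t$ identical items, and i.i.d. values from a Monotone Hazard Rate (MHR) distribution. Aggarwal, Goel and Mehta found this number up to an additive constant for one item, and gave an upper bound of about $2.2\ln k+t\log\log k$ for $t$ items. We find it exactly, for every $k$ and $t$.

The number undergoes a transition at $t=k/e$. For $t\le(1/e-\epsilon)k$ it is $\Theta(\log k)$, so no term proportional to $t$ is needed. At $t=k/e$ it is asymptotic to $\sqrt{(e-1)k\ln k}$, and for $t\ge(1/e+\epsilon)k$ it is linear in $k$. For $t=k$ it equals $\lceil(e-2)k\rceil$, with exactly two exceptions, $k=1$ and $k=4$.

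The proof shows that a single distribution, the exponential truncated at its reserve price, decides the question for the whole MHR class. We also treat the classes that lie between MHR and regular distributions.

## 1 Introduction

A seller who maximizes revenue sets a reserve price, and so withholds items from bidders who value them. A larger market can repair this loss of welfare. How much larger must it be?

Bulow and Klemperer [4] answered the corresponding question for revenue: the efficient auction needs one extra bidder per item to earn the optimal revenue. Aggarwal, Goel and Mehta [1] posed the question for efficiency. For one item they showed that the answer grows logarithmically with the number of bidders. For several items they gave an upper bound and no lower bound. In this paper we answer their question exactly.

### 1.1 Model

There are $t$ identical items. Bidders have unit demand, and their values are drawn independently from a continuous distribution on $[0,\infty)$ with c.d.f. $F$. We write $S=1-F$. The distribution is *MHR* if its hazard rate $F'/S$ is non-decreasing, that is, if $\ln S$ is concave where $S>0$. The *efficiency* $\mathrm{Eff}(M)$ of a mechanism $M$ is the expected sum of the winners' values.

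### 1.2 Optimal auctions: Vickrey and Myerson

We keep the notation of [1]. The efficiency maximizing auction with $k$ bidders, $\mathrm{Ema}(k)$, serves the $t$ highest bidders [12]. The *reserve price* $r$ is the unique maximizer of $vS(v)$. The revenue maximizing auction with $n$ bidders, $\mathrm{Rma}(n)$, serves the highest bidders whose values are at least $r$, up to $t$ of them [10].

**Definition 1.** We say that $m$ extra bidders *suffice* if $\mathrm{Eff}(\mathrm{Rma}(k+m))\ge \mathrm{Eff}(\mathrm{Ema}(k))$ for every MHR distribution. The least such $m\ge0$ is $m^*(k,t)$.

### 1.3 Related work

Let $\alpha=1-1/e$. The closest work is [1], where it is shown that
$$\lfloor\log_{1/\alpha}((k+1)/e)\rfloor+1<m^*(k,1)\le\lfloor\log_{1/\alpha}2k\rfloor+2 .$$
For $t$ items and large $k$, the upper bound of [1] has a further term of order $t\log\log k$. We know of no later improvement of these bounds. Our starting point, a reduction to shifted and truncated exponential distributions, is the reduction of [1] carried over to $t$ items.

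Abhishek and Hajek [2] bound the efficiency lost by optimal auctions, and Kleinberg and Yuan [9] compare optimal revenue with optimal welfare. Both keep the set of bidders fixed.

Babaioff, Feng and Luo [3] study the revenue question for several items. For MHR values and $t=k$, they show that the efficient auction needs $(e^{1/e}-1+o(1))k$ extra bidders. They also reduce to truncated exponential and Pareto distributions, and the supply ratio $1/e$ is a threshold in their large-market formula as well. In their problem the worst truncation varies with the size of the market, and exact values are found by numerical search.

### 1.4 Our results

Let $B_n(q)$ be a binomial random variable with $n$ trials and success probability $q$.

- **Any number of items (Theorem 9).** For all $1\le t\le k$, $m^*(k,t)$ is the least $m$ such that
$$\mathbb E\,(t-B_{k+m}(1/e))^+\le\int_{1/e}^1\mathbb E\,(t-B_k(q))^+\,\frac{dq}{q}.\tag{1}$$

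- **One item (Theorem 10).** We have $m^*(k,1)=\big\lceil-\log_{1/\alpha}\sum_{i\ge1}\alpha^i/(k+i)\big\rceil$. This closes the gap left in [1].

- **At least as many items as bidders (Theorems 7 and 11).** For $t\ge k$ we have $m^*(k,t)=\lceil(e-2)k\rceil$, except that $m^*(1,1)=2$ and $m^*(4,4)=4$.

- **Growth (Theorem 13).** We give an explicit expression that equals $(1+o(1))\,m^*(k,t)$ uniformly in $t\le k$. Away from $t=k/e$ we give expressions with bounded additive error. In particular, $m^*(k,t)=\log_{1/\alpha}k+O(1)$ for all $t\le k/\ln k$.

- **Beyond MHR (Theorem 14).** For $\lambda$-regular distributions and large $k$, we determine the number of extra bidders to within one.

**Outline of the paper.** Section 2 collects basic facts, and Section 3 reduces the problem to an inequality in one variable. Section 4 settles the case $t=k$. Section 5 derives every other $t$ from that case. Section 6 deals with $\lambda$-regular distributions.

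## 2 Basic Setup

Throughout, $n=k+m$. The expected number of unsold items and the expected excess demand, at a price that each bidder accepts with probability $q$, are
$$u_{n,t}(q)=\mathbb E(t-B_n(q))^+,\qquad x_{n,t}(q)=\mathbb E(B_n(q)-t)^+ .$$
They satisfy $u_{n,t}(q)=t-nq+x_{n,t}(q)$, and $u_{n,t}$ is non-increasing in both $n$ and $q$. Differentiating gives
$$u_{n,t}'(q)=-n\Pr[B_{n-1}(q)<t],\qquad x_{n,t}'(q)=n\Pr[B_{n-1}(q)\ge t].$$
Thus $x_{n,t}$ is convex and vanishes at $0$, so $x_{n,t}(q)/q$ is non-decreasing. With $B=B_n(q)$ we also get
$$q\,u_{n,t}'(q)=-\mathbb E[B\,\mathbf 1_{B\le t}]=(t+1)u_{n,t}(q)-t\,u_{n,t+1}(q),\tag{2}$$
$$q\,x_{n,t}'(q)=\mathbb E[B\,\mathbf 1_{B>t}]=x_{n,t}(q)+t\Pr[B>t].\tag{3}$$

The following lemma is from [1]. We include a short proof.

**Lemma 1.** *For an MHR distribution, let $p=S(r)$. Then $S(v)\le\min\{1,pe^{1-v/r}\}$ for all $v\ge0$, and $p\ge1/e$.*

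*Proof.* The function $\ln S(v)+\ln v$ is maximized at $r$, so $-1/r$ is a supergradient of the concave function $\ln S$ at $r$. This gives the first claim. Setting $v=0$ gives the second. ∎

## 3 The expression Gain − Loss

The sum of the $t$ highest values is the integral over $v$ of the number of values above $v$, capped at $t$. Hence
$$\mathrm{Eff}(\mathrm{Ema}(k))=\int_0^\infty\big(t-u_{k,t}(S(v))\big)dv,\qquad \mathrm{Eff}(\mathrm{Rma}(n))=\int_0^\infty\big(t-u_{n,t}(S(\max\{v,r\}))\big)dv .$$
With $p=S(r)$, define
$$\mathrm{Gain}=r\big(u_{k,t}(p)-u_{n,t}(p)\big),\qquad \mathrm{Loss}=\int_0^r\big(u_{k,t}(p)-u_{k,t}(S(v))\big)dv .$$
Gain counts the additional sales due to the extra bidders, each valued at $r$. Loss is the value of the efficient winners who lie below the reserve price. Subtracting the two efficiencies gives
$$0\le \big[\mathrm{Eff}(\mathrm{Rma}(n))-\mathrm{Eff}(\mathrm{Ema}(k))\big]-\big[\mathrm{Gain}-\mathrm{Loss}\big]\le n\int_r^\infty S(v)\,dv .\tag{4}$$

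**Definition 2.** For $p\in[1/e,1]$ and $K>1$, let $G_{p,K}$ be the distribution with hazard rate $0$ on $[0,1+\ln p)$, rate $1$ on $[1+\ln p,1)$, and rate $K$ on $[1,\infty)$.

This distribution is MHR, has $r=1$ and $S(1)=p$, and meets the bound of Lemma 1 on $[0,1]$. As $K\to\infty$, $G_{1/e,K}$ tends to the standard exponential distribution truncated at $1$.

For $t\le k$ and $0<p\le 1$, put
$$I_t(p)=\int_p^1u_{k,t}(q)\,\frac{dq}q,\qquad \Delta_t(p)=I_t(p)-u_{n,t}(p).$$

**Lemma 2.** *For $t\le k$, $m$ extra bidders suffice if and only if $\Delta_t\ge0$ on $[1/e,1]$.*

*Proof.* Use Lemma 1, the substitution $q=pe^{1-v/r}$, and $u_{k,t}(1)=0$:
$$\mathrm{Gain}-\mathrm{Loss}=\int_0^ru_{k,t}(S(v))\,dv-r\,u_{n,t}(p)\ge r\,\Delta_t(p).$$
By (4), the condition is sufficient. For $G_{p,K}$ the last inequality is an equality, and the right side of (4) is $np/K$. So if $\Delta_t(p)<0$, then $G_{p,K}$ is a counterexample for large $K$. ∎

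Inequality (1) says that $\Delta_t(1/e)\ge0$. It fails for $m=0$, because $u_{k,t}$ is strictly decreasing and $\int_{1/e}^1dq/q=1$. From now on we assume $n>k$.

## 4 Selling $k$ items to $k$ bidders

In this section $t=k$. Write $x=x_{n,k}$ and $\theta=n-(e-1)k$. Since $u_{k,k}(q)=k(1-q)$, we have
$$\Delta_k(p)=k(p-1-\ln p)-u_{n,k}(p)=(n+k)p-k(2+\ln p)-x(p).\tag{5}$$
The tangent bound $2+\ln p\le ep$ then gives
$$\Delta_k(p)\ge\theta p-x(p),\quad\text{with equality at }p=1/e.\tag{6}$$

Say that a function $f$ *crosses once* on $[p_0,1]$ if, for some $c\in[p_0,1]$, we have $f<0$ on $[p_0,c)$ and $f\ge0$ on $[c,1]$. A non-negative function qualifies, with $c=p_0$.

**Lemma 3.** *(a) If $\Delta_k(p_0)<0$, then $\Delta_k$ crosses once on $[p_0,1]$.*

*(b) If $\Delta_k(s)\ge0$ and $\Delta_k'(s)>0$, then $\Delta_k\ge0$ on $[s,1]$.*

*Proof.* We have $\Delta_k(1)=\Delta_k'(1)=0$ and
$$p^2\Delta_k''(p)=k\big(1-(k+1)\Pr[B_n(p)=k+1]\big).$$
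The probability is a constant multiple of the unimodal function $p^{k+1}(1-p)^{n-k-1}$. So $\Delta_k'$ rises, then falls, then rises to $\Delta_k'(1)=0$, where some of these phases may be empty. It follows that $\{p:\Delta_k'(p)>0\}$ is an interval, possibly empty.

Therefore $\Delta_k$ falls, then rises, then falls to $\Delta_k(1)=0$. It is non-negative during its last phase. Both claims follow. ∎

### 4.1 Lower bound on the number of extra bidders

Let $\nu(k)=\lceil(e-1)k\rceil$ for $k\notin\{1,4\}$, and let $\nu(1)=3$ and $\nu(4)=8$.

**Lemma 4.** *If $n<\nu(k)$, then $\Delta_k(1/e)<0$.*

*Proof.* By (6), $\Delta_k(1/e)=\theta/e-x(1/e)$, which is negative when $\theta<0$. Two pairs $(k,n)$ remain. For $(1,2)$ we have $\theta/e<0.104<e^{-2}=x(1/e)$. For $(4,7)$ we have $\theta/e<0.047<21e^{-5}\alpha^2\le x(1/e)$. ∎

### 4.2 Upper bound on the number of extra bidders

Call a pair $(k,n)$ with $n>k$ *good* if $\Delta_k\ge0$ on $[1/e,1]$. Increasing $n$ preserves goodness. We give two tools for showing that a pair is good.

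**Lemma 5.** *The pair $(k,n)$ is good if some $s\in(1/e,1)$ satisfies*
$$x(s)\le\theta s\qquad\text{and}\qquad\Pr[B_n(s)>k]<es-1 .$$

*Proof.* Since $x(p)/p$ is non-decreasing, (6) gives $\Delta_k\ge0$ on $(0,s]$. By (3) and (5),
$$s\Delta_k'(s)=\big(\theta s-x(s)\big)+k\big(es-1-\Pr[B_n(s)>k]\big)>0 .$$
Now apply Lemma 3(b). ∎

**Lemma 6.** *If $(k,n)$ is good, then so is $(k+1,n+2)$.*

*Proof.* Let $b_j=\Pr[B_n(p)=j]$ for $0<p<1$. Since $1\le k<n$,
$$\frac{b_{k-1}b_{k+1}}{b_k^2}=\frac{k(n-k)}{(k+1)(n-k+1)}\ge\frac14 .$$
Hence $b_{k-1}+b_{k+1}\ge b_k$, and so $b_k\le1/2$. Conditioning on the two new trials gives
$$Z:=u_{n+2,k+1}(p)-u_{n,k}(p)=(1-p)^2b_k+(1-2p)\Pr[B_n(p)<k].$$
By (5), it is enough to show that $Z\le p-1-\ln p$.

If $p\ge1/2$, then $Z\le(1-p)^2/2\le p-1-\ln p$. If $p\le1/2$, then $\Pr[B_n(p)<k]\le1-b_k$ gives $Z\le1-2p+p^2/2$. This is enough, because $3p-2-\ln p\ge(3-e)p\ge p^2/2$. ∎

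We now show, by induction on $k$, that $(k,\nu(k))$ is always good.

**The cases $k\le4$.** Put $y=1-p$, so that $p-1-\ln p=\sum_{i\ge2}y^i/i$. For the pair $(1,3)$,
$$\Delta_1\ge y^2\left(\tfrac12-\tfrac23y+\tfrac14y^2\right)\ge0 .$$
For $(2,4)$ we have $u_{4,2}=2y^3(2-y)$. The tangent bounds $y^3\ge\frac34y-\frac14$ and $y^4\ge\frac12y-\frac3{16}$ give
$$\frac{\Delta_2}{2y^2}\ge\frac12-\frac53y+\frac54y^2+\frac{y^3}5+\frac{y^4}6\ge\frac{67}{160}-\frac{43}{30}y+\frac54y^2>0 .$$
Both quadratics have negative discriminant. Lemma 6 then gives $(3,6)$ and $(4,8)$.

**Reduction for $k\ge5$.** Let $n=\nu(k)$, so that $0<\theta<1$. If $k\ge6$ and $\theta>3-e$, then $n-2\ge\nu(k-1)$, and Lemma 6 applies. So we may assume that $k=5$ or $\theta\le3-e<0.282$. Below $32$, this leaves
$$k\in\{5,8,11,15,18,22,25,29\}.$$

**The cases $k=5,8,11,15,18$.** The table verifies the hypotheses of Lemma 5. The binomial sums are rounded up, and the quantities they are compared with are rounded down.

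| $k$ | $n$ | $s$ | $x(s)$ | $\theta s$ | $\Pr[B_n(s)>k]$ | $es-1$ |
|---|---|---|---|---|---|---|
| 5 | 9 | 0.42 | 0.163 | 0.171 | 0.124 | 0.141 |
| 8 | 14 | 0.40 | 0.081 | 0.101 | 0.059 | 0.087 |
| 11 | 19 | 0.38 | 0.033 | 0.037 | 0.024 | 0.032 |
| 15 | 26 | 0.38 | 0.019 | 0.085 | 0.013 | 0.032 |
| 18 | 31 | 0.38 | 0.011 | 0.026 | 0.008 | 0.032 |

**The cases $k\ge22$.** Take $s=3/8$. Every integer $j$ satisfies $j^+\le(7/3)^{j-1}$. Using $\theta<0.282$ and $(e-1)\ln\frac32-\ln\frac73<-0.15$, we get
$$\Pr[B_n(s)>k]\le x(s)\le(3/7)^{k+1}(3/2)^n\le0.481\,e^{-0.15k}.$$
The right side is less than $0.018<es-1$. So Lemma 5 applies provided that
$$\theta\ge1.3\,e^{-0.15k}.\tag{7}$$
For $k=22,25,29$, the left side exceeds $0.19,\ 0.042,\ 0.16$ and the right side is below $0.048,\ 0.031,\ 0.017$, respectively.

For $k\ge32$, note that $\theta\ge\|ke\|$, the distance from $ke$ to the nearest integer. Euler's continued fraction $e=[2;1,2,1,1,4,1,1,6,\dots]$ has partial quotients $a_j\le j$ for $j\ge1$. Its convergents have denominators $q_0,q_1,\ldots=1,1,3,4,7,32,39,71,\dots$. We use the standard facts [8] that, for $1\le k<q_{j+1}$,
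$$\|ke\|\ge\|q_je\|>\frac1{q_j+q_{j+1}}\ge\frac1{(a_{j+1}+2)q_j}.$$

- If $32\le k<71$, then $\theta\ge\|39e\|>0.0129>1.3e^{-4.8}$, which gives (7).
- If $k\ge71$, choose $j\ge7$ with $q_j\le k<q_{j+1}$. Then $a_{j+1}+2\le j+3\le q_j$, so $\theta>k^{-2}$. This gives (7), because $k^2e^{-0.15k}<0.12$ for $k\ge71$.

The induction is complete. Together with Lemmas 2 and 4, it yields the following theorem.

**Theorem 7 (Balanced markets).** *We have $m^*(k,k)=\lceil(e-2)k\rceil$ for all $k\notin\{1,4\}$. Moreover, $m^*(1,1)=2$ and $m^*(4,4)=4$.*

## 5 Extension to any number of items

### 5.1 Removing an item

The next lemma expresses $\Delta_t$ as a positive average of $\Delta_{t+1}$. Its use to preserve a sign pattern is a simple instance of the variation diminishing principle [7].

**Lemma 8.** *For $1\le t<k$,*
$$\Delta_t(p)=t\,p^{t+1}\int_p^1\Delta_{t+1}(q)\,q^{-t-2}\,dq .$$
*Consequently, if $\Delta_{t+1}$ is non-negative on $[p_0,1]$, then so is $\Delta_t$. If $\Delta_{t+1}$ crosses once on $[p_0,1]$, then so does $\Delta_t$.*

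*Proof.* By (2) and $u_{k,t}(1)=0$,
$$pI_t'(p)=-u_{k,t}(p)=\int_p^1u_{k,t}'(q)\,dq=(t+1)I_t(p)-tI_{t+1}(p).$$
Subtracting (2) gives $p\Delta_t'=(t+1)\Delta_t-t\Delta_{t+1}$. Equivalently, $(p^{-t-1}\Delta_t)'=-t\,p^{-t-2}\Delta_{t+1}$. Since $\Delta_t(1)=0$, the formula follows, and with it the claim about non-negativity.

If $\Delta_{t+1}$ crosses once, at $c$, then the integral is strictly increasing in $p$ on $[p_0,c]$ and non-negative on $[c,1]$. So $\Delta_t$ crosses once. ∎

**Theorem 9 (Exact number of extra bidders).** *For all $1\le t\le k$, $m$ extra bidders suffice if and only if (1) holds. Moreover, $m^*(k,1)\le m^*(k,2)\le\dots\le m^*(k,k)$.*

*Proof.* The function $\Delta_k$ crosses once on $[1/e,1]$ for every $n>k$. For $n\ge\nu(k)$ it is non-negative there, by Section 4.2. For $n<\nu(k)$, apply Lemmas 4 and 3(a).

By Lemma 8, every $\Delta_t$ crosses once on $[1/e,1]$. So $\Delta_t\ge0$ on this interval if and only if $\Delta_t(1/e)\ge0$. Lemma 2 now gives the first claim. The second follows from Lemma 2 and the non-negativity statement of Lemma 8. ∎

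### 5.2 Selling one item

For $t=1$, inequality (1) reads
$$\alpha^{k+m}\le\int_0^\alpha\frac{y^k}{1-y}\,dy=\alpha^k\sum_{i\ge1}\frac{\alpha^i}{k+i}.$$
The weights $\alpha^i$ have sum $e-1$, and the weighted mean of $i$ is $e$. By Jensen's inequality the last sum exceeds $(e-1)/(k+e)$. It is clearly below $(e-1)/(k+1)$. This proves the following.

**Theorem 10 (One item).** *For every $k$,*
$$m^*(k,1)=\left\lceil-\log_{1/\alpha}\sum_{i\ge1}\frac{\alpha^i}{k+i}\right\rceil=\left\lceil\log_{1/\alpha}\frac{k+\kappa_k}{e-1}\right\rceil\quad\text{for some }\kappa_k\in(1,e).$$

Thus the lower bound of [1] was within one of the truth, and the slack lay in the upper bound.

### 5.3 More items than bidders

**Theorem 11.** *For all $t>k$, $m^*(k,t)=\lceil(e-2)k\rceil$.*

*Proof.* Here $u_{k,t}(q)=t-kq$. By Lemma 1,
$$\frac{\mathrm{Gain}-\mathrm{Loss}}r\ge(n+k)p-k(2+\ln p)-x_{n,t}(p),\tag{8}$$
with equality for $G_{p,K}$. At $p=1/e$ the right side is negative whenever $n<(e-1)k$. With (4), this gives the lower bound.

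Adding items beyond $k$ does not change $\mathrm{Eff}(\mathrm{Ema}(k))$ and cannot decrease $\mathrm{Eff}(\mathrm{Rma}(n))$. So Theorem 7 gives the upper bound, once we check that (8) is non-negative for $(k,n,t)=(1,2,2)$ and $(4,7,5)$.

In the first case, (8) equals $3p-2-\ln p>0$. In the second, $x(p):=x_{7,5}(p)=7p^6-5p^7$, and there are three ranges.

- For $p\le0.48$, we have $x(p)/p<0.118<11-4e$. Use $2+\ln p\le ep$.
- On $[0.48,0.6]$, the function $11p-4(2+\ln p)$ is increasing and exceeds $0.21$, while $x(p)<0.19$.
- For $p\ge0.6$, the increasing function $7p-x(p)=\mathbb E\min\{5,B_7(p)\}$ exceeds $4$, while $4(2+\ln p-p)\le4$. ∎

### 5.4 Growth of the number of extra bidders

We first estimate the two sides of (1). For use in Section 6, we allow any fixed $p\in(0,1/e]$. Implied constants may depend on $p$. For $t\le pk$, let
$$\delta=pk-t,\qquad A=\delta+\sqrt k,\qquad L=\ln\frac{1-t/k}{1-p},$$
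$$\Phi(m)=\sum_{i=k+1}^{k+m}\ln\frac{1-t/i}{1-p}=mL+\sum_{j=1}^m\ln\Big(1+\frac{tj}{(k+j)(k-t)}\Big).$$
Abbreviate $u_{n,t}(p)$ to $u_n$.

**Lemma 12.** *For $1\le t\le pk$ and $m\ge0$,*
$$\Phi(m)\le\ln(u_k/u_{k+m})\le\Phi(m)+4m/A,\qquad I_t(p)=\Theta(u_k/A).$$

*Proof.* Let $Y\in\{1,\dots,t\}$ have the law $\Pr[Y=y]=y\Pr[B_k(p)=t-y]/u_k$, and let $\ell=\mathbb EY$. We use the standard binomial identity
$$\mathbb E[(kp-B_k)f(B_k)]=kp(1-p)\,\mathbb E[f(B_{k-1})-f(B_{k-1}+1)]$$
with $f(j)=((t-j)^+)^2$. Here $f(j)-f(j+1)\le2(t-j)^+$, and $(1-p)u_{k-1}\le u_k$. Therefore
$$\delta\ell+\ell^2\le\mathbb E[(\delta+Y)Y]\le2kp\le k .$$
It follows that $\ell\le\sqrt k$ and $\ell\le2k/A$.

Comparing binomial probabilities term by term gives
$$\frac{u_{k+m}}{u_k}=e^{-\Phi(m)}\;\mathbb E\prod_{i=k+1}^{k+m}\frac{i-t}{i-t+Y}.$$
The product lies between $e^{-mY/(k-t)}$ and $1$. Since $k-t\ge k/2$, Jensen's inequality gives the first claim.

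Similarly, for $q=p+y$ with $0\le y<1-p$,
$$\frac{u_{k,t}(q)}{u_k}=e^{\chi(q)}\,\mathbb E\rho^{-Y},\qquad \chi(q)=t\ln\frac qp+(k-t)\ln\frac{1-q}{1-p},\qquad\rho=\frac{q(1-p)}{p(1-q)}\ge1 .$$
We have $\chi(p)=0$, $\chi'(p)=-\delta/(p(1-p))$ and $\chi''\le-k$. So the ratio is at most $e^{-\delta y-ky^2/2}$, whose integral over $y\ge0$ is $O(1/A)$.

Conversely, let $y\le1/(4A)$. In this range $|\chi''|=O(k)$, so $\chi(q)\ge-O(\delta y+ky^2)=-O(1)$. Also $\mathbb E\rho^{-Y}\ge\rho^{-\ell}\ge e^{-O(\ell y)}=\Omega(1)$. Integrating over this range gives $I_t(p)=\Omega(u_k/A)$. ∎

Now take $p=1/e$. Let $H_j$ be the $j$th harmonic number, and put
$$g(\beta)=e\beta(1-\ln\beta)-2,\qquad \mu=et(1+H_k-H_t)-2k,\qquad R=\sqrt{(e-1)k\ln k}.$$
Define $M$ as follows.

- For $t\le k/e$, $M$ is the positive root of $\;LM+\dfrac{M^2}{2(e-1)k}=\ln A$.
- For $t>k/e$, $M=k\,g(t/k)+R$.

Both formulas give $M=R$ at $t=k/e$.

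**Theorem 13 (Growth).** *As $k\to\infty$, the following hold uniformly in $t\le k$.*

*(a) If $t\le(1/e-\epsilon)k$ for a fixed $\epsilon>0$, then*
$$m^*(k,t)=\frac{\ln k}{\ln((1-t/k)/\alpha)}+O_\epsilon(1).$$

*(b) If $t\ge k/e+k^{3/4}\ln k$, then $\mu\le m^*(k,t)\le\lceil\mu+o(1)\rceil$. In particular, $m^*(k,t)=k\,g(t/k)+O(1)$.*

*(c) For all $t$, $m^*(k,t)=(1+o(1))M$.*

*Proof.* Write $I=I_t(1/e)$. By Theorem 9, $m^*$ is the least $m$ with $u_{k+m}\le I$. For $t\le k/e$, Lemma 12 gives
$$\ln(u_{k+m}/I)=\ln A-\Phi(m)+O(1+m/A).\tag{9}$$

*Part (a).* Here $A=\Theta(k)$ and $L=\Theta(1)$. For $m=O(\ln k)$, the right side of (9) is $\ln k-mL+O(1)$. The claim follows.

*Part (c) for $t\le k/e$.* Put $Q(m)=Lm+m^2/(2(e-1)k)$, and note that $t/(k-t)=1/(e-1)-O(L)$. If $m\to\infty$ and $m=O(R)$, then
$$\Phi(m)=(1+o(1))Q(m),\qquad m/A=O(\sqrt{\ln k})=o(\ln A).\tag{10}$$
We have $M\to\infty$ and $M=O(R)$. For fixed $\gamma\in(0,1)$, convexity of $Q$ gives $Q((1+\gamma)M)\ge(1+\gamma)\ln A$ and $Q((1-\gamma)M)\le(1-\gamma)\ln A$. So for large $k$, (9) changes sign between $(1-\gamma)M$ and $(1+\gamma)M$.

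*Preparation for $t>k/e$.* Let $\eta=t-k/e$, and put
$$J_0=\int_{1/e}^{t/k}(t-kq)\frac{dq}q=\frac ke-t\ln\frac kt,\qquad J=\frac ke-t(H_k-H_t).$$
Then
$$\frac{\eta^2}{2k}\le J_0\le\frac{e\eta^2}{2k},\qquad J_0\le J\le J_0+1,\qquad \mu=e(\eta-J),\qquad kg(t/k)=e(\eta-J_0).$$
Also $kg(t/k)\ge\eta$, because $g$ is concave with $g(1/e)=0$ and $g(1)=e-2>\alpha$.

Since $\int_0^1\Pr[B_k(q)=j]\,dq/q=1/j$, we have $\int_0^1x_{k,t}(q)\,dq/q=k-t-t(H_k-H_t)$. It follows that
$$I=J-U,\qquad\text{where }U=\int_0^{1/e}x_{k,t}(q)\frac{dq}q\in[0,\;x_{k,t}(1/e)].$$
Therefore
$$e\,\Delta_t(1/e)=m-\mu-e\big(x_{n,t}(1/e)+U\big).\tag{11}$$
In particular, $m^*\ge\mu$.

*Part (b).* For $m\le\mu+2$ we have $n=O(k)$ and $t-n/e\ge J_0-1\ge\frac12\sqrt k\ln^2k-1$. Hoeffding's inequality [6], $\Pr[B_n(q)\ge nq+a]\le e^{-2a^2/n}$, shows that $x_{n,t}(1/e)=o(1)$. The same inequality gives $U=o(1)$. Now (11) proves (b). Since $R=o(\eta)$ in this range, (c) holds here too.

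*Part (c) for $0<\eta<k^{3/4}\ln k$.* Here $J_0=o(\eta)$, so $M=(1+o(1))(e\eta+R)$. Let $k'=\lceil et\rceil=k+e\eta+O(1)$. The mean of $B_{k'}(1/e)$ is within $1$ of $t$, so $u_{k'}=\Theta(\sqrt k)$ by the central limit theorem.

Apply Lemma 12 and (10) with $k'$ in place of $k$. Then $L=O(1/k)$ and $A\sim\sqrt k$, and for each fixed $y>0$ we get
$$u_{k'+\lfloor yR\rfloor}=k^{(1-y^2)/2+o(1)}.$$
The integral $I$ is at least the corresponding integral for $k'$, which is $\Theta(1)$ by Lemma 12. Taking $y>1$ gives $m^*\le e\eta+(1+o(1))R$.

For the lower bound, suppose first that $\eta\le\sqrt k\ln k$. Then $I\le J=O(\ln^2k)$, and taking $y<1$ gives $m^*\ge e\eta+(1-o(1))R$. Otherwise $R=o(\eta)$, and $m^*\ge\mu=(1-o(1))M$. ∎

## 6 The case of $\lambda$-regular distributions

For regular distributions, no finite number of extra bidders suffices [1]. We now consider the classes in between. Fix $\lambda\in(0,1)$. A distribution is *$\lambda$-regular* if $S^{-\lambda}$ is convex [11]. These are the $(1-\lambda)$-strongly regular distributions of Cole and Roughgarden [5]. MHR is the limiting case $\lambda\to0$, and regularity is the case $\lambda=1$.

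Define $m^*_\lambda(k,t)$ as in Definition 1, for this class. Put
$$p_\lambda=(1-\lambda)^{1/\lambda},\qquad c_\lambda=\frac1{p_\lambda}-\frac1{1-\lambda},$$
$$I^\lambda_t(p)=\int_p^1u_{k,t}(q)\Big(\frac pq\Big)^{\lambda}\frac{dq}q,\qquad \Delta^\lambda_t=I^\lambda_t-u_{n,t}.$$
Let $m_0$ be the least $m$ with $\Delta_t^\lambda(p_\lambda)\ge0$.

**Theorem 14.** *For $k$ sufficiently large in terms of $\lambda$, and all $t\le k$, we have $m_0\le m^*_\lambda(k,t)\le m_0+1$. Moreover, $m^*_\lambda(k,k)=(c_\lambda-1)k+O(1)$. For fixed $\epsilon>0$ and $t\le(p_\lambda-\epsilon)k$,*
$$m^*_\lambda(k,t)=\frac{\ln k}{\ln\big((1-t/k)/(1-p_\lambda)\big)}+O_{\lambda,\epsilon}(1).$$

*Proof.* We first check that Lemmas 2, 3 and 8 carry over.

*Lemma 2.* The convex function $S^{-\lambda}$ lies above $p^{-\lambda}(v/r)^\lambda$ and touches it at $r$. So it lies above the tangent at $r$:
$$S(v)\le p\,(1-\lambda+\lambda v/r)^{-1/\lambda}.$$
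Setting $v=0$ gives $p\ge p_\lambda$, a bound due to [5]. Substituting $q$ for the right side gives $\mathrm{Gain}-\mathrm{Loss}\ge r\Delta_t^\lambda(p)$.

Equality holds when $S^{-\lambda}=\max\{1,p^{-\lambda}(1-\lambda+\lambda v)\}$ on $[0,1]$, continued linearly with a large slope $K$. The right side of (4) then tends to $0$ as $K\to\infty$. So $m$ extra bidders suffice if and only if $\Delta^\lambda_t\ge0$ on $[p_\lambda,1]$. The weight in $I_t^\lambda(p_\lambda)$ has total mass $1$, so $m=0$ fails as before.

*Lemma 8.* By (2) and integration by parts,
$$(t+1)I_t^\lambda-tI_{t+1}^\lambda=\lambda I_t^\lambda-u_{k,t}=p\,(I_t^\lambda)'.$$
The rest of the proof is unchanged.

*Lemma 3.* We have $(I_k^\lambda)''=kp^{\lambda-2}$. So $(\Delta^\lambda_k)''$ has the sign of $1-Cp^{k+1-\lambda}(1-p)^{n-k-1}$ for a constant $C>0$. Also $\Delta_k^\lambda(1)=(\Delta_k^\lambda)'(1)=0$. The rest of the proof is unchanged.

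Direct integration shows that the tangent to the convex function $I_k^\lambda$ at $p_\lambda$ is $k(1-c_\lambda p)$. Since $0<I_k^\lambda(p_\lambda)<k(1-p_\lambda)$, we have $1<c_\lambda<1/p_\lambda$. With $\theta=n-c_\lambda k$, the tangent bound gives
$$\Delta^\lambda_k(p)\ge\theta p-x_{n,k}(p),\quad\text{with equality at }p_\lambda .$$

Suppose that $k<n\le c_\lambda k$. Then $\Delta_k^\lambda(p_\lambda)<0$. So every $\Delta_t^\lambda$ crosses once on $[p_\lambda,1]$, and the test at $p_\lambda$ decides whether $m$ suffices.

Suppose instead that $n=\lfloor c_\lambda k\rfloor+2$, so that $\theta>1$. Fix $s\in(p_\lambda,1/c_\lambda)$. By Hoeffding's inequality, $x_{n,k}(s)$ and $x_{n,k}'(s)$ tend to $0$ as $k\to\infty$. For large $k$ we thus have $\Delta_k^\lambda\ge0$ on $(0,s]$, and $(\Delta_k^\lambda)'(s)\ge\theta-x'_{n,k}(s)>0$. By Lemmas 3(b) and 8, this $n$ suffices for every $t\le k$.

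Together, the two cases give $m_0\le m_\lambda^*\le m_0+1$ and the formula for $t=k$. Finally, $p_\lambda\le1/e$, and $I_t^\lambda(p_\lambda)$ is within a constant factor of $I_t(p_\lambda)$. So the proof of Theorem 13(a), with $p=p_\lambda$, gives the last claim. ∎
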